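\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Waves and once-stabilized Heegaard splittings]{Waves and mapping class groups of once-stabilized Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30}
\keywords{Heegaard splitting, mapping class group, curve complex, disk surgery}

\begin{abstract}
We prove by outermost arc arguments that a single stabilization of a Heegaard splitting of distance at least seven has a finitely generated mapping class group.
\end{abstract}

\maketitle

Let $M$ be a closed, connected, orientable 3-manifold with a \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$, so that the surface $\Sigma$ divides $M$ into the handlebodies $H^-$ and $H^+$. The homeomorphisms of the pair $(M,\Sigma)$, taken up to isotopy of the pair, form the \textit{mapping class group} $\Mod(M,\Sigma)$.

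Namazi~\cite{namazi} showed that this group is finite when the Hempel distance $d(\Sigma)$ is large. Johnson~\cite{medium} showed that distance four is enough, and a preprint of Zou~\cite{zou} treats distance three. Stabilized splittings have infinite groups. These are finitely presented in genus two~\cite{chokoda}, and Iguchi~\cite{powell} has recently given a proof of Powell's conjecture on generators for the splittings of $S^3$. Johnson~\cite{once} proved finite generation for one stabilization of a genus $g$ splitting of distance greater than $2g+2$, and Iguchi~\cite{iguchi} improved the conclusion to finite presentation. Both proofs follow a family of sweep-outs through the Rubinstein--Scharlemann graphic, and both rely on a distance estimate from~\cite{stable}. We will prove Johnson's theorem without sweep-outs, and with a bound that does not depend on the genus:

\begin{Thm}
\label{mainthm}
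Suppose that $\Sigma$ is obtained by one stabilization from a Heegaard surface $\Sigma'$ of genus $g \geq 2$ with $d(\Sigma') \geq 7$. Then $\Mod(M,\Sigma)$ is finitely generated.
\end{Thm}

Distance is defined for $g \geq 2$, where $d(\Sigma') > 2g+2$ implies $d(\Sigma') \geq 7$. Thus Theorem~\ref{mainthm} contains the main theorem of~\cite{once}.

The group acts on the pairs of disks that destabilize $\Sigma$. We show that any such pair can be turned into any other by changing one disk at a time. It follows that the group is generated, up to index two, by the stabilizers of two disks. Each stabilizer contains a subgroup of finite index which is finitely generated by a theorem of Scharlemann~\cite{schar} about arcs in a handlebody. That theorem is also used in~\cite{once}, and it is the only result we need beyond standard facts about surfaces and handlebodies. In particular, we do not use Cerf theory, any classification of Heegaard splittings, or geometrization.

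Simplifying a curve along a wave is a classical technique. Our plan is modeled on the work of Scharlemann~\cite{genustwo} and Cho~\cite{cho} on the genus two splitting of $S^3$. The new point is that if a destabilizing pair cannot be simplified, then the waves yield a short path in the curve complex of $\Sigma'$. Section~\ref{finitesect} uses the nested surgeries of Masur and Minsky~\cite{mm}, which produce bicorn curves in the sense of~\cite{ps}. Meridians made of two arcs also appear in~\cite{zou}.

Section~\ref{pairsect} reduces the theorem to two lemmas. We recall waves in Section~\ref{wavesect} and apply them to $\Sigma$ in Section~\ref{cyclesect} and to $\Sigma'$ in Section~\ref{finitesect}. The proof is finished in Section~\ref{proofsect}.

\section{Dual pairs and arcs in handlebodies}
\label{pairsect}

All curves are simple and closed, and $i(\cdot,\cdot)$ denotes geometric intersection number. A \textit{meridian} of a handlebody is an essential curve in its boundary that bounds a disk in the handlebody. From now on, $(\Sigma,H^-,H^+)$ is the stabilization of a splitting $\Sigma'$ of genus $g \geq 2$.

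\begin{Def}
A \textit{dual pair} $(x,y)$ consists of a meridian $x$ of $H^-$ and a meridian $y$ of $H^+$ with $i(x,y) = 1$, each considered up to isotopy. We call each curve a \textit{dual} of the other. A \textit{chain} is a finite sequence of dual pairs in which consecutive pairs have a curve in common.
\end{Def}

Let $(x,y)$ be a dual pair, bounding disks $D \subset H^-$ and $E \subset H^+$ that meet in one point. Compressing $\Sigma$ along $D$ gives a genus $g$ Heegaard surface $\Sigma_x$, with handlebodies
\[ H^-_x = \overline{H^- \setminus N(D)}, \qquad H^+_x = H^+ \cup N(D). \]
A meridian of $H^\pm$ that misses $x$ bounds a disk in $H^\pm_x$. Compressing along $E$ instead gives a splitting $(\Sigma_y, H^-_y, H^+_y)$. The surfaces $\Sigma_x$ and $\Sigma_y$ agree with $\Sigma$ outside the ball $N(D \cup E)$, and each meets this ball in a disk. Hence an isotopy supported in the ball takes one splitting to the other.

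Let $(x_0,y_0)$ be the dual pair created by the stabilization, so that $\Sigma_{x_0}$ is isotopic to $\Sigma'$. By the last paragraph, $\Sigma_x$ and $\Sigma_y$ are isotopic to $\Sigma'$ whenever a chain joins $(x,y)$ to $(x_0,y_0)$.

A properly embedded arc in a handlebody is \textit{unknotted} if it is parallel into the boundary.

\begin{Thm}[Scharlemann {\cite[Section 3]{schar}}]
\label{scharthm}
The space of unknotted arcs in a handlebody has a finitely generated fundamental group.
\end{Thm}

Let $G \subset \Mod(M,\Sigma)$ be the subgroup, of index at most two, that preserves each handlebody. A homeomorphism of a handlebody is determined up to isotopy by its restriction to the boundary, so $G$ embeds in the extended mapping class group of $\Sigma$. Write $G_x$ for the stabilizer of the isotopy class of $x$.

\begin{Lem}
\label{reductionlem}
If every dual pair is joined to $(x_0,y_0)$ by a chain and $\Mod(M,\Sigma')$ is finite, then $\Mod(M,\Sigma)$ is finitely generated.
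\end{Lem}

\begin{proof}
Write $(x,y) = (x_0,y_0)$. Regard $N(D)$ as a regular neighborhood of an arc $\alpha$ in $H^+_x$, the cocore of the 2-handle. The disk bounded by any dual of $x$ extends radially through $N(D)$ to a disk of parallelism between $\alpha$ and an arc in $\Sigma_x$. In particular, $\alpha$ is unknotted.

A loop of unknotted arcs based at $\alpha$ extends to an isotopy of $M$ that preserves $H^+_x$ and ends with a map preserving $N(D)$. These final maps form a subgroup $S \subset G_x$, which is finitely generated by Theorem~\ref{scharthm}. On the other hand, every element of $G_x$ has a representative that preserves $N(D)$ and $\alpha$, and this defines a homomorphism $G_x \to \Mod(M,\Sigma_x)$. If an element is in the kernel, its representative is isotopic to the identity through maps preserving $H^+_x$. This isotopy moves $\alpha$ around a loop, so the element is in $S$. Since $\Mod(M,\Sigma_x)$ is finite, $S$ has finite index in $G_x$, and $G_x$ is finitely generated.

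Any disk of parallelism for $\alpha$ can be carried to any other by an isotopy of $H^+_x$: shrink the first toward a point of $\Sigma_x$, slide it along the surface, and expand it onto the second. This returns $\alpha$ to itself, so $G_x$ acts transitively on the duals of $x$. By symmetry, $G_y$ is finitely generated and acts transitively on the duals of $y$.

Let $G'$ be the subgroup generated by $G_x$ and $G_y$. For $\psi \in G'$, a pair that shares a curve with $\psi(x,y)$ has the form $\psi\psi_1(x,y)$ with $\psi_1 \in G_x \cup G_y$. By induction along a chain, every dual pair is in the $G'$-orbit of $(x,y)$. Given $\phi \in G$, choose $\psi \in G'$ with $\psi(x,y) = \phi(x,y)$. Then $\psi^{-1}\phi \in G_x$, so $\phi \in G'$. Thus $G = G'$ is finitely generated, and so is $\Mod(M,\Sigma)$.
\end{proof}

It remains to verify the two hypotheses:

\begin{Lem}
\label{chainlem}
If $d(\Sigma') \geq 5$ then every dual pair is joined to $(x_0,y_0)$ by a chain.
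\end{Lem}

\begin{Lem}
\label{finitelem}
If $d(\Sigma') \geq 7$ then $\Mod(M,\Sigma')$ is finite.
\end{Lem}

Lemma~\ref{finitelem} is a special case of the result of~\cite{medium}. We include a direct proof because the one given there uses sweep-outs and geometrization.

\section{Distance and waves}
\label{wavesect}

Let $H$ be a handlebody of genus at least two. For essential curves $u,v \subset \partial H$, the distance $d(u,v)$ is the least number of steps from $u$ to $v$ through essential curves, each disjoint from the next up to isotopy. Let $d(u,H)$ be the distance from $u$ to the set of meridians of $H$. The \textit{distance} of a Heegaard splitting~\cite{hempel} is the distance between its two sets of meridians.

If $u$ and $v$ cross exactly once, then $\partial N(u \cup v)$ is essential and misses both. If $v$ is a meridian then so is $\partial N(u \cup v)$, since it is a band sum of two copies of $v$. Thus
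\begin{align}
i(u,v) \leq 1 \quad &\Longrightarrow \quad d(u,v) \leq 2, \label{two} \\
i(u,v) \leq 1 \text{ for some meridian } v \quad &\Longrightarrow \quad d(u,H) \leq 1. \label{one}
\end{align}

Suppose that meridians $z$ and $c$ of $H$ are transverse and not disjoint. Choose transverse disks bounded by them, with no circles of intersection. An arc of intersection that is outermost in the disk bounded by $c$ cuts off a subarc $\beta \subset c$. We call $\beta$ a \textit{wave of $c$ on $z$}. It meets $z$ only at its endpoints, and it approaches both of them from the same side of $z$.

The two curves formed by $\beta$ and a subarc of $z$ are the \textit{surgeries} of $z$ along $\beta$. Each bounds a disk in $H$ and can be isotoped off $z$. After a small push of $\beta$, each meets $c$ only in the interior of its subarc of $z$, and so in fewer points than $z$ does. If $z$ and $c$ are in minimal position then both surgeries are essential, by the bigon criterion, so both are meridians.

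\section{Loops and cycles}
\label{cyclesect}

Let $(x,y)$ be a dual pair and let $c$ be a meridian of both $H^-$ and $H^+$. Throughout this section, $x$, $y$ and $c$ are pairwise in minimal position, with no triple points, and $c$ meets both $x$ and $y$.

We view $\Sigma_x$ as the result of cutting $\Sigma$ along $x$ and collapsing the two new boundary circles to points $q^-$ and $q^+$. The arcs of $c \setminus x$ become the edges of a graph $\Gamma_x \subset \Sigma_x$ with vertices $q^\pm$. Both vertices have valence $i(x,c)$. A \textit{cycle} of $\Gamma_x$ is an embedded circle in it, that is, either a loop edge or a pair of edges joining $q^-$ to $q^+$. A cycle is \textit{essential} if it bounds no disk in $\Sigma_x$.

\begin{Lem}
\label{looplem}
The graph $\Gamma_x$ has a loop edge, and all its loop edges are essential. Every essential cycle $u$ satisfies $d(u,H^-_x) \leq 1$.
\end{Lem}

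\begin{proof}
Suppose that a loop, say at $q^+$, bounds a disk. The disk must contain the other vertex, for otherwise $c$ and $x$ would form a bigon. A loop at $q^-$ would then bound a smaller disk missing $q^+$, which is impossible for the same reason. So every edge at $q^-$ runs to $q^+$. As there is also a loop at $q^+$, the two valences differ, a contradiction.

A wave of $c$ on $x$, taken in $H^-$, is a loop edge $\omega$. It is isotopic in $\Sigma_x$ to a surgery of $x$, so it bounds a disk in $H^-_x$. Being essential, it is a meridian. Any other cycle meets $\omega$ in at most its vertex, so \eqref{one} applies.
\end{proof}

The next lemma is the main step of the proof.

\begin{Lem}
\label{cyclelem}
Assume that $d(\Sigma_x) \geq 5$ and that $y$ minimizes $i(y,c)$ among the duals of $x$. Then $\Gamma_x$ has an essential cycle whose edges are disjoint from $y$.
\end{Lem}

\begin{proof}
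Let $\beta$ be a wave of $c$ on $y$, taken in $H^+$. The two surgeries of $y$ cross $x$ a total of $2|\beta \cap x| + 1$ times, and their counts differ by one. If $|\beta \cap x| \leq 1$ then one of them is a dual of $x$, contradicting the choice of $y$. So $\beta$ crosses $x$ at least twice and contains an edge $\mu$ of $\Gamma_x$. All the edges contained in $\beta$ are disjoint from $y$.

Suppose that the lemma fails. Then, by Lemma~\ref{looplem}, every edge in $\beta$ joins $q^-$ to $q^+$. Each is also \textit{parallel} to $\mu$, meaning that it equals $\mu$ or bounds a disk in $\Sigma_x$ together with $\mu$. We will deduce that $d(\Sigma_x) \leq 4$.

\medskip
\noindent\textit{Step 1: A punctured torus.}
Let $\widehat T \subset \Sigma_x$ be a regular neighborhood of the union of all the edges of $\Gamma_x$ parallel to $\mu$ and the disks between them. This is a disk containing $q^\pm$, and it corresponds to a once-punctured torus $T \subset \Sigma$ containing $x$.

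Each arc of $c \setminus T$ lies in an edge that is not parallel to $\mu$, and there is at least one such edge by Lemma~\ref{looplem}. This edge forms an essential cycle, by itself or together with $\mu$, so the arc is essential in $\Sigma \setminus T$. The arcs of $c \cap T$ are essential in $T$, because they cross $x$ and form no bigons with it. Hence $c$ and $\partial T$ intersect and are in minimal position.

Let $b$ be the surgery of $y$ along $\beta$ that uses the subarc of $y$ missing $x$. When cut along $x$, it consists of edges parallel to $\mu$ and a single further arc disjoint from them. Therefore $i(b,\partial T) \leq 2$.

\medskip
\noindent\textit{Step 2: A second minimal curve.}
Among all meridians $z$ of $H^+$ with $i(z,\partial T) \leq 2$, choose one minimizing $i(z,c)$. Then $i(z,c) \leq i(b,c) < i(y,c)$, so $z$ is not a dual of $x$. In other words, $n = i(z,x)$ is not $1$. Moreover, $z$ is not isotopic to $\partial T$, since a surgery of $\partial T$ along a wave of $c$ would be a better choice. Place $z$ in minimal position with respect to $c$ and $\partial T$, with no triple points.

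We claim that some arc of $c \setminus T$ misses $z$. Otherwise $c$ has a wave on $z$, and this wave contains no arc of $c \setminus T$, so it crosses $\partial T$ at most twice. The two surgeries of $z$ then cross $\partial T$ at most $2 \cdot 2 + 2 = 6$ times in total. Each crosses the separating curve $\partial T$ an even number of times, so one of them crosses it at most twice. This contradicts the choice of $z$ and proves the claim.

Let $u$ be the essential cycle that Step 1 associates with such an arc. It misses $z$ outside $\widehat T$ and crosses $\widehat T$ in one arc. By Lemma~\ref{looplem}, $d(u,H^-_x) \leq 1$.

\medskip
\noindent\textit{Step 3: A meridian on the other side.}
The curve $\partial T$ bounds a disk in $H^-$ that cuts off a solid torus $U$ with meridian $x$. Since $\overline{U \setminus N(D)}$ is a ball meeting $H^+_x$ in the disk $\widehat T$, we may identify $H^+_x$ with $H^+ \cup U$. Let $U' \subset H^+_x$ be the union of $U$ and a regular neighborhood in $H^+$ of a disk bounded by $z$.

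If $z \subset T$, then $\partial U'$ is a sphere and $H_1(U') = \mathbb{Z}/n \neq 0$. This cannot happen in a handlebody. So $z \setminus T$ is either all of $z$ or one essential arc. Closing it up in $\widehat T$ if necessary gives an essential curve $\widehat z \subset \Sigma_x$ with $i(u,\widehat z) \leq 1$. We will show that $d(\widehat z, H^+_x) \leq 1$.

If $n = 0$, then $z$ can be isotoped off $x$, and $\widehat z$ is itself a meridian of $H^+_x$. If $n \geq 2$, then $z \cap T$ is one arc, whose algebraic intersection with $x$ is $\pm n$. The neighborhood of the disk bounded by $z$ meets $U$ in a disk, so $U'$ is a solid torus. It meets $\Sigma_x$ in an annular neighborhood of $\widehat z$, and $\widehat z$ winds $n$ times around $U'$. The frontier of $U'$ is therefore an annulus $A$, properly embedded in $H^+_x$, whose boundary curves are parallel to $\widehat z$. It is not boundary parallel through $U'$ because $n \geq 2$, nor through the other side because $g \geq 2$. If $A$ is compressible then $\widehat z$ is a meridian. If not, then $A$ is boundary compressible, as is every incompressible annulus in a handlebody. A boundary compression turns it into an essential disk that can be pushed off $A$, and so off $\widehat z$.

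Using \eqref{two}, we obtain the contradiction
\[ d(\Sigma_x) \leq d(u,H^-_x) + d(u,\widehat z) + d(\widehat z,H^+_x) \leq 1 + 2 + 1. \qedhere \]
\end{proof}

Both lemmas also hold for the graph $\Gamma_y \subset \Sigma_y$, with the roles of $x$ and $y$ and of the two handlebodies exchanged.

\section{Geodesic arcs and meridians}
\label{finitesect}

In this section surfaces have hyperbolic metrics, so a simple closed curve made of two geodesic arcs is always essential.

\begin{Lem}
\label{arclem}
Let $m$ and $m'$ be geodesic meridians of a handlebody $H$ of genus at least two. Let $s \subset \partial H$ be a simple geodesic arc disjoint from $m$ and transverse to $m'$. Let $\sigma$ be a simple geodesic arc that meets $s$ exactly in its two endpoints and is either contained in $m'$ or disjoint from it. Then the curve $u$ formed by $\sigma$ and a subarc of $s$ satisfies $d(u,H) \leq 3$.
\end{Lem}

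\begin{proof}
If $m'$ crosses $s$ at most once, then $i(u,m') \leq 1$ and \eqref{one} applies. Otherwise, we will find a meridian $z$ that crosses $s$ at most once and misses some arc $\tau$ of $m' \setminus s$.

Begin with $z = J = m$. At each stage, $z$ will be a meridian that crosses $s$ at most once and meets $m'$ only in a connected set $J \subset z \cap m$. If $z$ misses $m'$, any $\tau$ will do. If not, take a wave $\omega$ of $m'$ on $z$. If $\omega$ crosses $s$ at least twice then it contains a suitable $\tau$. In the remaining case, replace $J$ by a subarc between the endpoints of $\omega$, and replace $z$ by the surgery $\omega \cup J$. This curve is made of two geodesic arcs, so it is essential. It crosses $s$ at most once, because $J$ misses $s$. Pushing $\omega$ off $m'$ restores our conditions and reduces $|z \cap m'|$, so the process ends.

Close up $\tau$ along $s$ to obtain an essential curve $v$. Then $i(v,z) \leq 1$. The arcs $\sigma$ and $\tau$ are equal or have disjoint interiors, so collapsing $s$ to a point shows that $i(u,v) \leq 1$. Now \eqref{two} and \eqref{one} give $d(u,H) \leq 2 + 1$.
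\end{proof}

\begin{proof}[Proof of Lemma~\ref{finitelem}]
Choose geodesic meridians $a$ and $b$ for the two handlebodies bounded by $\Sigma'$, and let $k = |a \cap b|$. Since $d(\Sigma') \geq 3$, the graph $a \cup b$ cuts $\Sigma'$ into disks. Let $\phi \in \Mod(M,\Sigma')$ preserve each handlebody, and let $a'$ and $b'$ be the geodesics isotopic to $\phi(a)$ and $\phi(b)$. Then $|a' \cap b'| = k$.

Suppose that $a'$ crosses the interior of some edge of $a \cup b$ more than $k$ times. By moving a segment of this edge slightly to one side, we obtain a geodesic arc $s$ that misses $a \cup b$ and $a' \cap b'$, is transverse to $a'$ and $b'$, and is crossed by $a'$ more than $k$ times. Then $a' \setminus s$ has more than $k$ arcs, so one of them, $\sigma$, misses $b'$. Apply Lemma~\ref{arclem} to $s$ and $\sigma$ twice, with $(m,m') = (a,a')$ and with $(m,m') = (b,b')$. This gives $d(\Sigma') \leq 3 + 3$, a contradiction.

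Thus $i(a',a) + i(a',b)$ is bounded in terms of $k$, and the same holds for $b'$. Because $a$ and $b$ fill $\Sigma'$, there are only finitely many possible pairs $(a',b')$. Only finitely many mapping classes of a surface preserve a filling pair of curves, so there are finitely many possibilities for $\phi$. These elements form a subgroup of index at most two.
\end{proof}

\section{The Proof of Theorem~\ref{mainthm}}
\label{proofsect}

\begin{proof}[Proof of Lemma~\ref{chainlem}]
Let $(x',y')$ be any dual pair. Let $T'$ be the punctured torus $N(x' \cup y')$ and let $c = \partial T'$, which is a meridian of both $H^-$ and $H^+$. Among the pairs joined to $(x_0,y_0)$ by a chain, choose $(x,y)$ to minimize $i(x,c) + i(y,c)$. Put the three curves in minimal position with no triple points. Recall that $\Sigma_x$ and $\Sigma_y$ are isotopic to $\Sigma'$.

Suppose that $c$ meets both $x$ and $y$. Each of $x$ and $y$ minimizes intersection with $c$ among the duals of the other, so Lemma~\ref{cyclelem} applies twice. It gives an essential cycle $u$ of $\Gamma_x$ whose edges miss $y$, and an essential cycle $v$ of $\Gamma_y$ whose edges miss $x$.

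Realize $u$ as a curve in $\Sigma$ by joining the ends of its edges with arcs that run alongside $x$ and avoid the point $x \cap y$. Realize $v$ in the same way with arcs alongside $y$. The edges of $u$ are arcs of $c \setminus (x \cup y)$ with both ends on $x$, while those of $v$ are arcs of $c \setminus (x \cup y)$ with both ends on $y$. So $u$ and $v$ are disjoint from each other and from $x \cup y$. The isotopy from $\Sigma_y$ to $\Sigma_x$, supported in a thin ball $N(D \cup E)$, does not move them. By Lemma~\ref{looplem},
\[ d(\Sigma') \leq d(u,H^-_x) + d(u,v) + d(v,H^+_y) \leq 1 + 1 + 1, \]
which is a contradiction.

So $c$ misses one of the two curves, and by symmetry we may assume that it misses $x$. If $x$ were outside $T'$, then $c$ would be an essential curve in $\Sigma_x$ bounding disks on both sides, giving $d(\Sigma') = 0$. Hence $x \subset T'$. Now $x$ and $x'$ are non-separating curves in a punctured torus. Their algebraic intersection number is zero, because both are meridians of $H^-$, so they are isotopic. The chain from $(x_0,y_0)$ to $(x,y)$ therefore extends to $(x',y')$.
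\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $d(\Sigma') \geq 7$, Lemmas~\ref{chainlem} and~\ref{finitelem} supply the two hypotheses of Lemma~\ref{reductionlem}. Hence $\Mod(M,\Sigma)$ is finitely generated.
\end{proof}

Only Lemma~\ref{finitelem} needs distance seven. If one replaces it by Johnson's theorem that $\Mod(M,\Sigma')$ is finite for $d(\Sigma') \geq 4$~\cite{medium}, the same proof gives Theorem~\ref{mainthm} for $d(\Sigma') \geq 5$.

\end{document}
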